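\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RV}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\bg}{\overline{g}}
\newcommand{\gH}{g_{\mathbb{H}}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Boundary Determination from Renormalized Area: A Proof by First Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent We give a short proof of Marx-Kuo's theorems that renormalized volumes of minimal submanifolds determine the conformal infinity and the full asymptotic expansion of a partially even, asymptotically hyperbolic metric. The conformal infinity is detected by the divergence theorem. The expansion is detected by one derivative of renormalized volume with respect to the metric, together with a two-term recursion and the Weierstrass approximation theorem. All orders, logarithmic terms and codimensions are treated at once.
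\end{abstract}

\section{Introduction}
Let $M^{n+1}$ be the interior of a compact manifold with boundary. We consider asymptotically hyperbolic metrics, written on a collar $[0,x_0)\times\p M$ in the normal form
\begin{equation}\label{normal}
g=\frac{dx^2+\omega(x,y)}{x^2},\qquad
\omega(x,y)\sim\omega_0(y)+\sum_{k\ge1}\sum_{j=0}^{j_k}x^k(\log x)^j\,\omega_{kj}(y).
\end{equation}
The class $[\omega_0]$ is the \textbf{conformal infinity} of $g$. A minimal submanifold $Y^m$ which reaches $\p M$ has infinite volume. For even $m$, and under a parity condition on $\omega$, the divergence takes the form
\begin{equation}\label{RV}
\Vol_g(Y\cap\{x>\eps\})=(\text{polynomial in }\eps^{-1})+o(1),
\end{equation}
and the constant term $\RV(Y)$ is the \textbf{renormalized volume} \cite{GW}. Marx-Kuo \cite{MK} showed that these numbers determine the expansion \eqref{normal}. Our purpose is to give a simpler proof.

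\subsection{Motivation}
In the Ryu--Takayanagi proposal \cite{RT}, areas of minimal surfaces are entanglement entropies of regions in $\p M$. The theorems of \cite{MK} then say that entropies fix the bulk metric to infinite order at the boundary. They are the analogue for minimal submanifolds of a theorem of Graham--Guillarmou--Stefanov--Uhlmann \cite{GGSU} on renormalized lengths of geodesics. For the corresponding problem on compact manifolds, see \cite{ABN,ALLS,CLLT}. The recent account in \cite{Chien} refers to \cite{MK} for the asymptotically hyperbolic case, and we know of no other proof.

\section{Statement of Results}
Let $g,g'$ be two metrics of the form \eqref{normal}, each in its own collar. We say that they have the \textbf{same $m$-dimensional data} if their $m$-dimensional minimal submanifolds produce the same pairs $(\p Y,\RV(Y))$. Precise definitions are in \S\ref{background}. The following are the two main theorems of \cite{MK}.

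\begin{theorem}\label{conf}
If $g,g'$ are partially even of order $2$ and have the same $2$-dimensional data, then $[\omega_0]=[\omega_0']$.
\end{theorem}

\begin{theorem}\label{exp}
Let $m$ be even, $2\le m\le n$. If $g,g'$ are partially even of order $m$, have the same $m$-dimensional data, and $\omega_0=\omega_0'$, then $\omega_{kj}=\omega'_{kj}$ for all $k,j$.
\end{theorem}

We keep the geometric plan of \cite{MK}, which goes back to the short geodesics of \cite{GGSU}. One dilates by a factor $\delta^{-1}$ about a boundary point, reads off a trace from the hemisphere, and reads off the rest by deforming the hemisphere with a quadratic harmonic. Three things change.
\begin{itemize}
\item In \cite{MK}, the coefficient $\omega_{kj}$ is isolated by $k$ derivatives in $\delta$, inside an induction on $k$ and $j$. We look at the first coefficient at which the two metrics differ, a device familiar from boundary rigidity \cite{LSU}. It is then enough that $\RV$ be a $C^1$ function of the metric. This comes from the same implicit function theorem that produces the submanifolds, so the edge calculus and the regularity theory of \cite{MK2} are not needed.
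\item The decisive step is that a certain regularized integral of a Jacobi field is nonzero. In \cite{MK} the field and the integral are evaluated with hypergeometric functions, and cancellation is excluded by counting powers of $2$. We compute neither. If one of these integrals vanished, a recursion would make infinitely many vanish, contradicting Weierstrass's theorem.
\item For theorem \ref{conf}, \cite{MK} uses the Gauss--Bonnet formula of \cite{AM} and must follow minimal disks over arbitrary ellipses as the metric varies. We use an inequality which holds for every spanning surface. In hyperbolic space it is due to Bernstein \cite{Ber} and Nguyen \cite{Ng}. We prove the perturbed version with the vector field of Simon's monotonicity formula \cite{Si}.
\end{itemize}
Apart from calculus, we use only the maximum principle, the Dirichlet problem and interior Schauder estimates for scalar elliptic equations \cite[Chapters 3 and 6]{GT}.

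\section{Background}\label{background}
\subsection{Partially even metrics}
The coefficients in \eqref{normal} are smooth, and the expansion may be differentiated any number of times by $x\p_x$ and $\p_y$. Following \cite{BMW,MK}, $g$ is \textbf{partially even of order $m$} if the terms with $k<m$ all have $k$ even and $j=0$. Throughout, $m$ is even, $2\le m\le n$, and
\[
\mu:=m-\tfrac12 .
\]
Thus $\omega=e+r$, where $e$ is an even polynomial in $x$ of degree at most $m-2$, and $r=O(x^\mu)$ together with all of its $x\p_x$ and $\p_y$ derivatives.

\subsection{Minimal submanifolds and the data}
A \textbf{filling} of a closed submanifold $\gamma^{m-1}\subset\p M$ is a minimal submanifold $Y^m$ without closed components which satisfies \eqref{RV}, and whose closure is a compact $C^2$ manifold with boundary $\gamma$, transverse to $\p M$. (The Riesz regularization used in \cite{MK} gives the same $\RV$, by taking the Mellin transform of \eqref{RV}.) The data are the pairs $(\gamma,\RV(Y))$ with $Y$ a filling of $\gamma$. We only use the following consequence of their equality.
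\begin{itemize}
\item[(D)] If $Y$ is the only $g$-filling of $\gamma$, then $\gamma$ has a $g'$-filling $Y'$ with $\RV(Y')=\RV(Y)$.
\end{itemize}
Condition (D) also holds if the data record one chosen filling for each $\gamma$, as in the corollaries of \cite{MK}. It holds if closed components are allowed as well, since discarding them lowers $\RV$. So the theorems do not depend on these conventions.

In terms of $\bg=x^2g$, minimality says that the mean curvature vector of $Y$ is
\begin{equation}\label{H}
\overline H=-m\,\nu/x,\qquad \nu:=(\p_x)^\perp .
\end{equation}
For a filling $\overline H$ is bounded, so $\nu=O(x)$ and $Y$ meets $\p M$ orthogonally.

\section{Preliminaries and Notation}
\subsection{Dilation maps}
Given $p\in\p M$, take coordinates $y$ centered at $p$ with $\omega_0(p)=I$. Pulling back by $(x,y)\mapsto(\delta x,\delta y)$ replaces the matrix $\omega$ by
\[
\omega_\delta(x,y)=\omega(\delta x,\delta y).
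\]
Renormalized volumes do not change, because rescaling $\eps$ preserves the constant term in \eqref{RV}. On bounded sets, the dilated metrics converge to $\gH=x^{-2}(dx^2+|dy|^2)$ in the $C^2$ norm defined by $\gH$.

Fix $R=20m$, the cylinder $K=\{0\le x\le R,\ |y|\le3\}$, and an integer $N$ large in terms of $m$. Let $\X$ be the Banach space of pairs $(e,r)$ of symmetric $n\times n$ matrix functions on $K$, where $e$ is the restriction of a $C^N$ function even in $x$, with norm
\[
\|e\|_{C^N}+\sum_{i+|\beta|\le N}\sup_K\,x^{-\mu}\,|(x\p_x)^i\p_y^\beta r| .
\]
We write such a pair as $\omega=e+r$, and associate to it the metric $g_\omega=x^{-2}(dx^2+\omega)$. For a partially even metric of order $m$, we have $\omega_\delta\to I=(I,0)$ in $\X$.

\subsection{Graphs over the hemisphere}
Split $y=(y',y'')\in\R^m\times\R^{n-m}$, and let $S=\{x^2+|y'|^2=1,\ y''=0,\ x>0\}$ carry its round metric $\sigma$. Its points are $\zeta=(x,\sqrt{1-x^2}\,\theta)$ with $\theta\in S^{m-1}$, and $d\sigma=(1-x^2)^{m/2-1}dx\,d\theta$. On $S$,
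\begin{equation}\label{sphere}
|\n x|^2=1-x^2,\qquad \Delta x=-mx .
\end{equation}
We use the coordinates
\[
\Phi(\zeta,U)=e^{U^0}(\zeta,U''),\qquad U=(U^0,U'')\in\R\times\R^{n-m},\quad |U|<\tfrac12 .
\]
The ambient height of this point is $e^{U^0}x(\zeta)$. In formulas on $S$, the letter $x$ means $x(\zeta)$.

The \textbf{graph} of a small function $u=(u^0,u'')$ on $S$ is the image of $F=\Phi(\cdot,u(\cdot))$. If $u=\varphi$ on $\p S$, we call its boundary $\gamma_\varphi$. Its $g_\omega$-volume form is $x^{-m}\Lambda\,d\sigma$, where $\Lambda$ is a smooth function of $\zeta$, $u$, $\n u$ and $\omega\circ F$. Let $P$ and $Q$ be the derivatives of $\Lambda$ with respect to $\n u$ and $u$, where $Q$ includes the dependence through $\omega\circ F$. The graph is minimal when
\begin{equation}\label{E}
E(\omega,u):=x^{m+1}\big[\dv(x^{-m}P)-x^{-m}Q\big]=x\dv P-m\langle P,\n x\rangle-xQ=0 .
\end{equation}
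Since
\[
\Phi^*\gH=x^{-2}\big(\sigma+(dU^0)^2+|dU''+U''dU^0|^2\big),
\]
for $\omega=I$ we have $\Lambda=1+\frac12|\n u|^2$ up to cubic terms. So $E(I,0)=0$, and the linearization in $u$ acts on each component by
\[
Lv=x^{m+1}\dv(x^{-m}\n v).
\]

\subsection{Finite parts}
Let $\FP\int_S$ denote the constant term of $\int_{S\cap\{x>\eps\}}$ as $\eps\to0$. A function or vector field on $S$ is \textbf{even} if it extends to the whole sphere, is of class $C^{m+1}$ there, and is invariant under $x\mapsto-x$. It is \textbf{almost even} if it is even plus $O(x^\mu)$. For almost even $f$, Taylor expansion gives, uniformly in $\theta$,
\begin{equation}\label{taylor}
\int_b^1x^{-m}f\,(1-x^2)^{m/2-1}dx=a_0(\theta)+\sum_{i\text{ odd},\,i<m}a_i(\theta)\,b^{-i}+o(1)\qquad(b\to0).
\end{equation}
Hence $\FP\int_Sx^{-m}f\,d\sigma$ exists. It is a bounded linear functional of the even part in $C^{m+1}$ and of the remainder in $x^\mu L^\infty$. We may integrate by parts according to the rule
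\begin{equation}\label{parts}
W=\text{even}+o(x^m)\quad\Longrightarrow\quad\FP\int_S\dv(x^{-m}W)\,d\sigma=0 .
\end{equation}
Indeed, the flux through $\{x=\eps\}$ is $\eps^{-m}$ times an odd $C^{m+1}$ function of $\eps$, plus $o(1)$, and $m$ is even.

\section{Existence and Uniqueness of Short Minimal Submanifolds}
\subsection{Existence}
Fix $0<\alpha<1$. Let $C^{i,\alpha}_a$ be $x^a$ times the H\"older space $C^{i,\alpha}$ of the hyperbolic metric $x^{-2}\sigma$ on $S$. Tensors are measured by their Euclidean components.

\begin{proposition}\label{exist}
For $(\varphi,\omega)$ near $(0,I)$ in $C^N(\p S;\R^{1+n-m})\times\X$, the boundary $\gamma_\varphi$ has a $g_\omega$-filling $Y(\varphi,\omega)$ which is the graph of $u=\hat u+v$. Here $\hat u\in C^{m+8}$ is even, $v\in C^{3,\alpha}_{\mu+1}$, and both are $C^1$ functions of $(\varphi,\omega)$ vanishing at $(0,I)$. The function $V(\varphi,\omega)=\RV(Y(\varphi,\omega))$ is $C^1$, and
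\begin{equation}\label{first}
D_\omega V(\varphi,I)\,h=\frac12\FP\int_Sx^{-m}\,(\tr_Yh)\,\Lambda\,d\sigma ,
\end{equation}
where $\tr_Y$ is the Euclidean trace over the tangent planes of $Y(\varphi,I)$.
\end{proposition}

The construction is the usual one: a formal solution as in \cite{GW}, corrected in a weighted space as in \cite{GL}.

\begin{proof}
\emph{Step 1: the even part.} Let $\chi(x)$ be an even cutoff equal to $1$ near $0$, and start with $\hat u=\chi\varphi(\theta)$. By reflection symmetry, $E(e,\hat u)$ is odd in $x$ whenever $\hat u$ is even. Suppose that $E(e,\hat u)=x^{a-1}f(\theta)+O(x^{a+1})$ with $a$ even and $2\le a\le m$. At the start this holds with $a=2$.

Adding $\chi x^aw(\theta)$ to $\hat u$ changes $\langle P,\n x\rangle$ by $ax^{a-1}\Theta w+O(x^a)$. Here $\Theta$ is the Hessian of $\Lambda$ with respect to $\p_xu$ along $\p S$, a matrix close to the identity. By \eqref{E}, the change in $E$ is
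\[
a(a-1-m)\,x^{a-1}\Theta w+O(x^a).
\]
We choose $w$ to cancel $f$, and oddness improves the error to $O(x^{a+1})$. After the step $a=m$ we have $E(e,\hat u)=O(x^{m+1})$. Each step costs a fixed number of derivatives. So for large $N$, both $\hat u\in C^{m+8}$ and $E(e,\hat u)\in C^{1,\alpha}_\mu$ are $C^1$ functions of $(\varphi,e)$. They vanish at $(0,I)$.

\emph{Step 2: the correction.} By \eqref{E}, $E$ is a smooth function of $\zeta$ and of
\[
u,\qquad\n u,\qquad x\n^2u,\qquad\omega\circ F,\qquad(x\,\p\omega)\circ F .
\]
Passing from $(e,\hat u)$ to $(e+r,\hat u+v)$, with $v\in C^{3,\alpha}_{\mu+1}$, changes each entry by an element of $C^{1,\alpha}_\mu$ which is $C^1$ in $(\varphi,\omega,v)$. For the terms involving $r$, this holds because the fields $\p_U$ are smooth combinations of $x\p_x$ and $\p_y$, which preserve the bound on $r$. By the fundamental theorem of calculus, $(\varphi,\omega,v)\mapsto E(\omega,\hat u+v)$ is therefore a $C^1$ map into $C^{1,\alpha}_\mu$.

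Its $v$-derivative at $(0,I,0)$ is $L:C^{3,\alpha}_{\mu+1}\to C^{1,\alpha}_\mu$. For $a=\mu+1=m+\frac12$, equation \eqref{sphere} gives
\[
Lx^a=a(a-m-1)x^{a-1}-a(a-1)x^{a+1}\le-\tfrac a2\,x^{\mu}.
\]
Given $f\in C^{1,\alpha}_\mu$, solve $Lv=f$ on $\{x>\eps\}$ with zero boundary values. The maximum principle gives $|v|\le C\|f\|x^{\mu+1}$, independently of $\eps$. The operator $xL$ is uniformly elliptic with bounded coefficients on hyperbolic unit balls. Interior Schauder estimates thus give a limit $v\in C^{3,\alpha}_{\mu+1}$ as $\eps\to0$. The maximum principle also shows that $L$ is injective. So $L$ is an isomorphism, and the implicit function theorem provides $v$. As $\n^2v=O(x^{1/2})$, the graph is $C^2$ up to the boundary.

\emph{Step 3: the volume.} As in Step 2, $\Lambda$ and $P$ are almost even, and their even parts and remainders are $C^1$ in $(\varphi,\omega)$. The cutoff in \eqref{RV} is $xe^{u^0}>\eps$. Equivalently $x>b$, where $b/\eps$ is a positive even function of $\eps$ up to $O(\eps^m)$. For odd $i<m$, the power $b^{-i}$ is then an odd polynomial in $\eps^{-1}$ plus $o(1)$. By \eqref{taylor}, the graph satisfies \eqref{RV} and
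\begin{equation}\label{V}
V(\varphi,\omega)=\FP\int_Sx^{-m}\Lambda\,d\sigma .
\end{equation}
In particular $V$ is $C^1$. Now differentiate along $\omega=I+sh$ with $\varphi$ fixed. Since $E=0$,
\[
\p_s(x^{-m}\Lambda)\big|_{s=0}=\tfrac12x^{-m}(\tr_Yh)\Lambda+\dv(x^{-m}P\cdot\dot u).
\]
The even part of $\dot u$ vanishes on $\p S$, so it is $O(x^2)$, and the rest of $\dot u$ is $O(x^{\mu+1})$. Thus $P\cdot\dot u$ is even plus $o(x^m)$, and \eqref{parts} gives \eqref{first}.
\end{proof}

\subsection{Uniqueness}
To apply (D), we check that small, nearly round spheres have no other fillings. We use the fact that each function
\[
\ell=\frac{c_1(x^2+|y|^2)+c_2\cdot y+c_3}{x}
\]
is linear in the hyperboloid model, so that $\Hess_{\gH}\ell=\ell\,\gH$. The first step below is a version of Anderson's convex hull property \cite{An}.

\begin{lemma}\label{short}
For small $\delta$, every filling whose boundary lies in $\{|y|<2\}$ in the dilated coordinates is contained in $K$.
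\end{lemma}

\begin{proof}
We first show that $Y$ misses the wall $\{|y|=3,\ x\le R+5\}$. Suppose that $(x_1,y_1)\in Y$ lies on it. Put
\[
\rho=(R+5)^2+1,\qquad b=\frac{\rho+2}{3}\,y_1,\qquad\ell=\frac{\rho^2-x^2-|y-b|^2}{2\rho x}.
\]
Then $\ell(x_1,y_1)\ge1/(2R+10)$, and $|d\ell|_{\gH}^2=1+\ell^2$. The closed half-ball where the numerator is nonnegative misses $\p Y$, so $\ell|_Y$ has an interior maximum in it, of size at least $1/(2R+10)$. There $\Delta_Y\ell=m\ell+o(1)(1+\ell)>0$ for small $\delta$, a contradiction.

Next, $Y$ misses the lid $\{x=R,\ |y|\le3\}$. Consider $f=|y|^2-\frac12(x-R)^2$ on $Y\cap\{|y|\le3,\ |x-R|\le5\}$. It is nonnegative on the lid and negative where $|x-R|=5$. So if $Y$ met the lid, $f$ would have an interior maximum. But the Euclidean Hessian of $f$ has trace at least $2(m-1)-1\ge1$ on every $m$-plane, and $|df|\le8$. By \eqref{H}, the Laplacian of $f$ in the metric $\bg|_Y$ is at least $1-8m/(R-5)-o(1)>0$, again a contradiction.

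Every component of $Y$ has boundary in $K$, and so cannot leave $K$.
\end{proof}

The next argument is a form of the convexity of distance to a stable minimal submanifold, as in \cite{Uh,TW}.

\begin{lemma}\label{unique}
For $(\varphi,\omega)$ near $(0,I)$, the only $g_\omega$-filling of $\gamma_\varphi$ in $K$ is $Y(\varphi,\omega)$.
\end{lemma}

\begin{proof}
Pull back by the diffeomorphism $(\zeta,U)\mapsto(\zeta,U+\chi(|U|)u(\zeta))$, with the cutoff $\chi$ supported in $|U|<\frac14$. The quantities $u,\n u,x\n^2u,x^2\n^3u$ are small. So we obtain a metric $\tilde g$ on $K$, as close as we like to $\gH$ in $C^2(\gH)$, for which $S$ is minimal. Any other filling becomes a $\tilde g$-minimal $Y$, tangent to $S$ along $\p S$ by orthogonality.

Let $\ell=\big((x^2+|y|^2-1)/2x,\ y''/x\big)$. Its norm is the hyperbolic sine of the $\gH$-distance to $S$. By tangency, $\ell\to0$ at $\p Y$. For an $m$-plane $\Pi$, set
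\[
G(\Pi)=\tr_\Pi\Hess_{\tilde g}\ell-m\ell .
\]
This vanishes identically when $\tilde g=\gH$. Hence $|G|\le\eta(1+|\ell|)$, and $G$ is $\eta$-Lipschitz on the Grassmann bundle of $\gH$ over $\{|\ell|\le1\}$, where $\eta$ is as small as we like. Also $G=0$ on the tangent planes of $S$, because $S$ is minimal and $\ell|_S=0$.

Over $\{|\ell|\le1\}$, any $\Pi$ is within distance $C(|\ell|+|d\ell|_\Pi|)$ of such a plane: rotate $\Pi$ into $\ker d\ell$, then transport it to $S$ along the normal geodesic. For small $\eta$ we conclude that $|G|\le\frac12(|\ell|+|d\ell|_\Pi|)$ over all of $K$. Therefore
\[
\tfrac12\Delta_Y|\ell|^2=|d\ell|_{TY}|^2+m|\ell|^2+\ell\cdot G(TY)\ge|\ell|^2 .
\]
The maximum principle gives $\ell=0$ on $Y$, so $Y=S$.
\end{proof}

Together, these results say that \emph{for small $\varphi$ and $\delta$, the submanifold $\delta\gamma_\varphi\subset\p M$ has exactly one $g$-filling, and its renormalized volume is $V(\varphi,\omega_\delta)$.}

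\section{Proof of theorem \ref{conf}}
Here $m=2$. Suppose that $\omega_0(p)$ and $\omega_0'(p)$ are not proportional. Choose coordinates in which $\omega_0(p)=I$ and $\omega_0'(p)$ is diagonal, with first entries $\lambda_1>\lambda_2$. After multiplying the defining function of $g'$ by a constant, we may take $\lambda_1=1$.

The circle $\delta\gamma_0$ has a unique $g$-filling, and by \eqref{V} its renormalized area tends to $\FP\int_Sx^{-2}d\sigma=-2\pi$. By (D), the circle has a $g'$-filling $Y=Y_\delta$ with
\begin{equation}\label{limit}
\RV(Y)\to-2\pi\qquad(\delta\to0).
\end{equation}
From now on we work only with $g'$, in dilated coordinates normalized by $\omega_0'(p)=I$. In these, $\p Y$ is the fixed noncircular ellipse $\Gamma=\{(\cos\theta,\sqrt{\lambda_2}\sin\theta,0,\dots,0)\}$, and $Y\subset K$ by lemma \ref{short}. Norms, divergences and integrals refer to the compactified metric $dx^2+\omega'_\delta$. This metric tends to the Euclidean one in $C^1(K)$, and
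\[
\dv_Y\p_x=\tfrac12\tr_Y\p_x\omega'_\delta=o(1)\,x^{1/2}\qquad(\delta\to0).
\]

Let $Z$ be either $0$ or the vector field $2w/|w|_{\rm euc}^2$, where $w=(1+x,y)$. In the Euclidean metric, $\dv_\Pi Z=|Z^\perp|^2$ for every $2$-plane $\Pi$. So in our metric $\dv_YZ=|Z^\perp|^2+o(1)$. By \eqref{H}, any vector field $W$ satisfies
\[
\dv_YW^\top=\dv_YW-2\langle\nu,W\rangle/x .
\]
Taking $W=Z-\p_x/x$ and completing the square gives
\begin{equation}\label{square}
\dv_YW^\top=x^{-2}+\big|\nu/x-Z^\perp\big|^2+o(1)\,x^{-1/2}.
\end{equation}

Fix $\delta$ and integrate over $Y\cap\{x>\eps\}$. The surface is $C^2$ and orthogonal to the boundary, and $\p_x\omega'_\delta=0$ there. By the first variation of length, the curve $Y\cap\{x=\eps\}$ therefore has length $|\Gamma|+o(\eps)$. Also $|\p_x^\top|=1+O(\eps^2)$ on this curve. So the outward flux of $W$ is $|\Gamma|/\eps-\int_\Gamma dx(Z)$, up to terms vanishing with $\eps$. The term $x^{-2}$ in \eqref{square} integrates to the $g'$-area. Comparing constant terms,
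\begin{equation}\label{identity}
-\RV(Y)=\int_\Gamma dx(Z)+\int_Y\big|\nu/x-Z^\perp\big|^2+o(1)\,J,\qquad J:=\int_Yx^{-1/2}<\infty .
\end{equation}

To bound $J$, take $W=2x^{1/2}\p_x$. Its flux tends to zero, and $\dv_YW^\top=x^{-1/2}(1-5|\nu|^2+o(1))$. Using \eqref{identity} with $Z=0$,
\[
(1+o(1))J=5\int_Yx^{-1/2}|\nu|^2\le5R^{3/2}\int_Y|\nu/x|^2=5R^{3/2}\big(-\RV(Y)+o(1)J\big).
\]
By \eqref{limit}, $J$ stays bounded as $\delta\to0$. Now \eqref{identity} with $Z\ne0$ yields
\[
2\pi\ge\int_\Gamma\frac{2\,|dy|}{1+|y|^2}.
\]
The right side is the length of $\Gamma$ on the unit sphere, under stereographic projection. The points $(\pm1,0,\dots,0)\in\Gamma$ are antipodal, and neither half of $\Gamma$ is an arc of a circle or line. Each half thus has length greater than $\pi$, a contradiction. \qed

\section{Proof of theorem \ref{exp}}
\subsection{The first coefficient that differs}
Suppose that the expansions differ. Let $k$ be the lowest order at which they do, and let $j$ be the largest index with $\omega'_{kj}\ne\omega_{kj}$. By hypothesis, either $k\ge m$, or $k\ge2$ is even and $j=0$. Choose $p$, and coordinates with $\omega_0(p)=I$, so that $T=(\omega'_{kj}-\omega_{kj})(p)$ has $T_{11}\neq0$. Then
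\[
\omega_\delta,\ \omega'_\delta\to I,\qquad\frac{\omega'_\delta-\omega_\delta}{\delta^k(\log\delta)^j}\to x^kT\qquad\text{in }\X .
\]
If $k<m$, the second limit lies in the even summand, and the remainders contribute $O(\delta^{\mu-k})$. If $k\ge m$, the even parts agree and the limit lies in the other summand, in which every $x^k(\log x)^i$ has finite norm.

By (D) and uniqueness, $V(\varphi,\omega_\delta')=V(\varphi,\omega_\delta)$ for small $\varphi$ and $\delta$. Divide the difference by $\delta^k(\log\delta)^j$ and let $\delta\to0$. Since $V$ is $C^1$,
\begin{equation}\label{linear}
D_\omega V(\varphi,I)(x^kT)=0\qquad\text{for all small }\varphi .
\end{equation}

From here on, $T$ denotes its upper left $m\times m$ block, viewed as a form on $\R^{1+m}$ which annihilates $\p_x$. Let $q(\zeta)=T(\zeta,\zeta)$, and take $\varphi=(tq|_{\p S},0)$. By lemma \ref{unique}, $Y(\varphi,I)$ is invariant under $y''\mapsto-y''$. It is therefore a radial graph $\{e^{u}\zeta\}\subset\R^{1+m}$ with $u=u_t$ scalar. Its unit normal is $(\zeta-\n u)/\Lambda$, and $\Lambda=(1+|\n u|^2)^{1/2}$. By \eqref{first}, equation \eqref{linear} says that
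\[
A(t):=\FP\int_Sx^{k-m}e^{ku}\Big(\Lambda\tr T-\frac{T(\zeta-\n u,\zeta-\n u)}{\Lambda}\Big)d\sigma=0
\]
for all small $t$. We show that $A(0)=A'(0)=0$ forces $T=0$, which contradicts $T_{11}\ne0$.

\subsection{The trace}
This is the computation behind the first law of entanglement for balls \cite{BCHM}. At $t=0$ we have $u=0$, and the average of $q$ over $\theta$ is $(1-x^2)\tr T/m$. In terms of Euler's beta function, with $s=(k-m+1)/2$,
\[
A(0)=\frac{|S^{m-1}|}{2}\Big[\mathrm B\big(s,\tfrac m2\big)-\tfrac1m\mathrm B\big(s,\tfrac m2+1\big)\Big]\tr T
=\frac{|S^{m-1}|}{2}\,\frac{k}{k+1}\,\frac{(\frac m2-1)!}{s(s+1)\cdots(s+\frac m2-1)}\,\tr T .
\]
The number $s$ is positive or half an odd integer, so the coefficient is finite and nonzero. Hence $\tr T=0$.

\subsection{The trace-free part}
Now $q$ is a harmonic quadratic polynomial independent of $x$. So on $S$ we have $\Delta q=-2(m+1)q$ and $\langle\n x,\n q\rangle=-2xq$. With \eqref{sphere}, this gives for every $a$
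\begin{align}
\dv(x^{a-m}\n q)&=-2(a+1)\,x^{a-m}q,\label{id1}\\
\dv\big(x^{-m}\n(x^aq)\big)&=a(a-m-1)\,x^{a-2-m}q-(a+1)(a+2)\,x^{a-m}q.\label{id2}
\end{align}
Let $\psi=\p_tu_t|_{t=0}$. By proposition \ref{exist}, it is an even function plus an element of $C^{3,\alpha}_{\mu+1}$, and
\[
\dv(x^{-m}\n\psi)=0,\qquad\psi|_{\p S}=q .
\]
Define the moments
\[
c_a=\FP\int_Sx^{a-m}q\psi\,d\sigma,\qquad a=k,\ k+2,\ k+4,\ \dots
\]
Differentiate $A$, and integrate by parts using \eqref{id1} and the field $W=x^k\psi\n q$:
\begin{equation}\label{Aprime}
0=A'(0)=\FP\int_Sx^{k-m}\big(\langle\n q,\n\psi\rangle-kq\psi\big)\,d\sigma=(k+2)\,c_k .
\end{equation}
Next, for $a=k+2,k+4,\dots$, take $W=\psi\n(x^aq)-x^aq\n\psi$. By \eqref{id2} and the equation for $\psi$,
\begin{equation}\label{rec}
(a+1)(a+2)\,c_a=a(a-m-1)\,c_{a-2}.
\end{equation}
Rule \eqref{parts} applies to each of these fields. If $k$ is even, they are even plus $o(x^m)$. If $k$ is odd, then $k>m$ and they are themselves $o(x^m)$.

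By \eqref{Aprime} and \eqref{rec}, all the moments vanish. For $a\ge k+m$ they are ordinary integrals, so the continuous function
\[
x\longmapsto x^k(1-x^2)^{m/2-1}\int_{S^{m-1}}(q\psi)(x,\theta)\,d\theta
\]
is orthogonal on $[0,1]$ to every polynomial in $x^2$. By Weierstrass's theorem it is zero. Thus the inner integral vanishes for $0<x<1$, and letting $x\to0$ gives $\int_{S^{m-1}}q^2\,d\theta=0$. Hence $T=0$, which is the desired contradiction. \qed

\begin{remark}
The gradient term in \eqref{Aprime} records the tilting of the tangent planes. It is absent from the corresponding computation in \cite[\S7]{MK}, where the forms $dy^i/x$ are treated as parallel. Including it changes the factor $-k$ to $k+2$, and does not affect the conclusion.
\end{remark}

\section{Applications}
The two theorems combine as in \cite{MK}. Every representative of the conformal infinity has its own normal form \cite{GL}, and $\RV$ does not depend on that choice \cite{GW,BMW}. So if $g,g'$ are partially even of order $2$ and have the same $2$-dimensional data, theorem \ref{conf} lets us take $\omega_0=\omega_0'$. Theorem \ref{exp} then shows that the map $\Psi$ identifying the two collars, which is the identity on $\p M$, satisfies $\Psi^*g'-g=O(x^\infty)$.

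Poincar\'e--Einstein metrics with smooth conformal infinity are partially even of every even order $m\le n$. For them, $\omega_0$ and the data in any one such dimension determine every coefficient of \eqref{normal}, including the one that the Einstein equation leaves formally free.

\end{document}
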